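\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}_{\ell}}

\begin{document}
\title[On abelian $\ell$-towers of multigraphs: an elementary proof]{On abelian $\ell$-towers of multigraphs:\\ an elementary proof of the growth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Valli\`eres proved that the power of $\ell$ dividing the number of spanning trees in an abelian $\ell$-tower of a bouquet, defined by integers, obeys a formula of Iwasawa type with explicit invariants. We deduce this from Kirchhoff's theorem and one identity between polynomials with integer coefficients, using neither algebraic number theory nor $\ell$-adic analysis. The same identity handles towers over an arbitrary multigraph.
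\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Spanning trees of multigraphs share many arithmetic features with ideal classes of number fields. One of these concerns growth in towers, where the model is the following theorem of \cite{Iwasawa}. Here and below, $\ell$ is a fixed prime.

\begin{theorem}[Iwasawa]
Let $h_n$ be the class number of the $n$-th layer of a $\Z_\ell$-extension of a number field. Then $\ord(h_n)=\mu\ell^n+\lambda n+\nu$ for some integers $\mu,\lambda,\nu$ and all large $n$.
\end{theorem}

Take integers $a_1,\ldots,a_t$, not all divisible by $\ell$, and let $\kappa_n$ count the spanning trees of the Cayley--Serre multigraph of $\Z/\ell^n\Z$ with these generators. In \cite[Theorem 5.6]{Val}, Valli\`eres showed that
\begin{equation}\label{growth}
\ord(\kappa_n)=\mu\ell^n+\lambda n+\nu
\end{equation}
for large $n$, and he read off $\mu$ and $\lambda$ from an explicit polynomial. His proof uses Artin--Ihara $L$-functions to write $\ell^n\kappa_n$ as a product over roots of unity, and then finds the valuation of each factor at the prime above $\ell$ in a cyclotomic field.

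There are now several other proofs, of more general statements. McGown and Valli\`eres \cite{MV2,MV3} allow $\ell$-adic generators and arbitrary base multigraphs, by evaluating power series in $\mathbb{C}_\ell$. Pengo and Valli\`eres \cite{PV} work with the $\ell$-adic roots of a polynomial. Gonet \cite{Gonet} uses the structure theorem for Iwasawa modules, as does the short proof of Kataoka \cite[\S 8.1]{Kat1}. Kataoka's recent treatment of branched $\Z_\ell^d$-towers \cite{Kat2} rests on theorems of Monsky and Cuoco--Monsky on power series. For bouquets, the product formula is also known to follow from Kirchhoff's theorem; see \cite{MM}. The shortest argument we can assemble from the literature takes this shortcut. It still has to extend $\ord$ to cyclotomic fields, determine its value at $1-\zeta$, and compare the valuations of the terms of a sum.

The purpose of this note is to remove that step too. The polynomial $g$ which governs the tower and the cyclotomic polynomial $\Phi$ of a high layer have the shapes
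$$g=(x-1)^d h+\ell r \quad\text{and}\quad \Phi=(x-1)^m+\ell u,$$
with $d<m$. \emph{We eliminate $\ell$ between these two equations.} The resulting identity displays the exact power of $\ell$ in the contribution of the layer, and it only remains to see that two integers are nonzero modulo $\ell$. No valuation is applied to anything but a rational number, and even the irreducibility of $\Phi$ is not needed.

Passing from one layer to the next by a product over roots of unity is an idea we keep from \cite{Val}, and the conclusion of Lemma \ref{key} is classical. What we contribute is the proof by elimination, and the observation that it suffices for the whole theorem. The only results quoted without proof are Kirchhoff's theorem and the fundamental theorem on symmetric polynomials.

We fix notation in \S\ref{pre} and derive the product formula in \S\ref{number}. The elimination is carried out in \S\ref{elim}, and Valli\`eres' theorem follows in \S\ref{bouquets}, with an explicit starting layer. The proof of that theorem ends there. In \S\ref{general} we obtain the extension due to Gonet and McGown--Valli\`eres without power series, and \S\ref{examples} contains three examples.

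\section{Preliminaries}\label{pre}
\subsection{Products over roots of unity}
Let $n\ge1$ and $m=\ell^n-\ell^{n-1}$. The complex roots of unity of order $\ell^n$ are the $m$ roots of
$$\Phi(x)=\frac{x^{\ell^n}-1}{x^{\ell^{n-1}}-1}=1+x^{\ell^{n-1}}+\ldots+x^{(\ell-1)\ell^{n-1}}.$$
Since $x^{\ell^i}-1\equiv(x-1)^{\ell^i}\pmod\ell$ for all $i$, these two expressions give
\begin{equation}\label{phi}
\Phi(x)\equiv(x-1)^m \pmod\ell \quad\text{and}\quad \Phi(1)=\ell.
\end{equation}
For $g\in\Z[x]$, put
$$N_n(g)=\prod_{\Phi(\zeta)=0}g(\zeta).$$
This is multiplicative in $g$, and it does not change when a multiple of $\Phi$ is added to $g$. We have $N_n(x)=\pm\Phi(0)=\pm1$ and $N_n(x-1)=\pm\Phi(1)=\pm\ell$. Moreover, $N_n(g)$ is an integer and
\begin{equation}\label{cong}
N_n(g)\equiv g(1)^m\pmod\ell.
\end{equation}
Indeed, by the theorem on symmetric polynomials, $g(y_1)\cdots g(y_m)$ is a polynomial over $\Z$ in the coefficients of $(x-y_1)\cdots(x-y_m)$. The two sides of (\ref{cong}) are its values at the coefficients of $\Phi$ and of $(x-1)^m$, which are congruent by (\ref{phi}). This is a standard argument; compare \cite{Kim}.

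\subsection{Graph theory}
Multigraphs are finite and may have loops and parallel edges. The Laplacian of a multigraph with vertex set $V$ sends $f:V\to\mathbb{C}$ to the function $v\mapsto\sum(f(v)-f(v'))$, where the sum is over the edges at $v$, and $v'$ is the other end of the edge. Loops affect neither the Laplacian nor the spanning trees.

\begin{theorem}[Kirchhoff]\label{kirchhoff}
If a connected multigraph has $\kappa$ spanning trees and its Laplacian has eigenvalues $0,\theta_2,\ldots,\theta_{|V|}$, listed with multiplicity, then $|V|\cdot\kappa=\theta_2\cdots\theta_{|V|}$.
\end{theorem}
\begin{proof}
See \cite[Chapter 9]{Stanley}.
\end{proof}

\section{The number of spanning trees in Cayley--Serre multigraphs}\label{number}
Let $a_1,\ldots,a_t$ be integers, not all divisible by $\ell$. For $n\ge0$, let $X_n$ be the multigraph on $\Z/\ell^n\Z$ with one edge joining $v$ to $v+a_j$ for each vertex $v$ and each index $j$. These multigraphs form the abelian $\ell$-tower
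$$X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\ldots$$
over the bouquet $X_0$ with $t$ loops. Each $X_n$ is connected, so its number of spanning trees $\kappa_n$ is positive.

The invariants in \cite{Val} are expressed through the polynomials
$$P_0(T)=0,\qquad P_a(T)=T\Big(a^2-\sum_{j=1}^{a-1}(a-j)P_j(T)\Big)\quad(a\ge1),$$
and
$$Q(T)=P_{|a_1|}(T)+\ldots+P_{|a_t|}(T)=c_1T+\ldots+c_bT^b\in\Z[T].$$
Note that $c_1=a_1^2+\ldots+a_t^2\neq0$. Put $\varepsilon(x)=(1-x)(1-x^{-1})=2-x-x^{-1}$. For $a\ge 1$, the computation of \cite[Lemma 5.3]{Val} reads
$$\frac{\varepsilon(x^a)}{\varepsilon(x)}=\sum_{0\le i,j<a}x^{i-j}=a+\sum_{j=1}^{a-1}(a-j)(x^j+x^{-j})=a^2-\sum_{j=1}^{a-1}(a-j)\varepsilon(x^j).$$
By induction, $P_a(\varepsilon(x))=\varepsilon(x^a)=\varepsilon(x^{-a})$ for all $a\ge0$.

The functions $v\mapsto\zeta^v$, where $\zeta^{\ell^n}=1$, form a basis of eigenvectors for the Laplacian of $X_n$, with eigenvalues $\sum_j\varepsilon(\zeta^{a_j})=Q(\varepsilon(\zeta))$. Hence Theorem \ref{kirchhoff} gives, as in \cite{MM},
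\begin{equation}\label{product}
\ell^n\kappa_n=\prod_{\zeta^{\ell^n}=1,\ \zeta\neq1}Q(\varepsilon(\zeta)).
\end{equation}

\section{Abelian $\ell$-towers}
\subsection{A lemma about integer polynomials}\label{elim}

\begin{lemma}\label{key}
Let $n\ge1$ and $g\in\Z[x]$. Suppose that $g$ modulo $\ell$ vanishes at $x=1$ to order exactly $d$, where $0\le d<m=\ell^n-\ell^{n-1}$. Then $\ord(N_n(g))=d$.
\end{lemma}
\begin{proof}
By the hypothesis and (\ref{phi}), there are $h,r,u\in\Z[x]$ with
$$g=(x-1)^dh+\ell r,\qquad \Phi=(x-1)^m+\ell u,$$
where $\ell\nmid h(1)$ and $u(1)=1$. Eliminating $\ell$ gives
\begin{equation}\label{identity}
ug-r\Phi=(x-1)^dw,\qquad\text{where } w=uh-(x-1)^{m-d}r.
\end{equation}
Therefore $N_n(u)N_n(g)=\pm\ell^dN_n(w)$. Since $u(1)=1$ and $w(1)=h(1)$, neither $N_n(u)$ nor $N_n(w)$ is divisible by $\ell$, by (\ref{cong}).
\end{proof}

This fact is usually deduced from the total ramification of $\ell$ in the cyclotomic field, as in \cite{Val} or \cite[Chapter 7]{Wash}; the two properties (\ref{phi}) are the Eisenstein conditions behind that ramification. Combining two equations so that a factor splits off is a device familiar from the computation of intersection numbers of plane curves \cite[\S 3.3]{Fulton}.

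\subsection{Towers of bouquets}\label{bouquets}
The next statement contains Theorem 5.6 of \cite{Val}, where $t\ge2$ and $n_0$ is not specified.

\begin{theorem}\label{main}
Let $a_1,\ldots,a_t$ be integers, not all divisible by $\ell$, and let $\kappa_n$ and $Q(T)=c_1T+\ldots+c_bT^b$ be as in \S\ref{number}. Set
$$\mu=\min_j\ord(c_j),\qquad k=\min\{j\mid\ord(c_j)=\mu\},\qquad\lambda=2k-1,$$
and let $n_0\ge0$ be the least integer with $(\ell-1)\ell^{n_0}\ge\lambda$. Then there is an integer $\nu$ such that
$$\ord(\kappa_n)=\mu\ell^n+\lambda n+\nu\quad\text{for all } n\ge n_0.$$
\end{theorem}
\begin{proof}
Since $\varepsilon(x)=-(x-1)^2/x$, we have $x^bQ(\varepsilon(x))=\ell^\mu(x-1)^2g(x)$, where
$$g(x)=\sum_{j=1}^b(-1)^j\frac{c_j}{\ell^\mu}\,x^{b-j}(x-1)^{2j-2}\in\Z[x].$$
The first term to survive modulo $\ell$ is the one with $j=k$. Thus $g$ modulo $\ell$ vanishes at $1$ to order exactly $2k-2=\lambda-1$.

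Let $n>n_0$, so that $\lambda-1<m=\ell^n-\ell^{n-1}$. Dividing (\ref{product}) by the same formula for $n-1$ gives
$$\frac{\ell\kappa_n}{\kappa_{n-1}}=\prod_{\Phi(\zeta)=0}Q(\varepsilon(\zeta))=\pm\ell^{\mu m+2}N_n(g).$$
By Lemma \ref{key}, $\ord(N_n(g))=\lambda-1$, and so
$$\ord(\kappa_n)-\ord(\kappa_{n-1})=\mu(\ell^n-\ell^{n-1})+\lambda.$$
This says that $\ord(\kappa_n)-\mu\ell^n-\lambda n$ is constant for $n\ge n_0$.
\end{proof}

For comparison, the range given in \cite{MV2} is $(\ell-1)\ell^{n-1}\ge\lambda+1$. We also recover Corollary 5.7 of \cite{Val}.

\begin{corollary}\label{small}
If $\lambda<\ell$, then $\ord(\kappa_n)=\mu(\ell^n-1)+\lambda n$ for all $n\ge0$. In particular, $\ord(\kappa_n)=n$ when $\ell\nmid a_1^2+\ldots+a_t^2$.
\end{corollary}
\begin{proof}
Here $n_0=0$, and $\kappa_0=1$ forces $\nu=-\mu$. If $\ell\nmid c_1$, then $\mu=0$ and $\lambda=1$.
\end{proof}

\subsection{Towers of arbitrary multigraphs}\label{general}
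Let $X$ be a connected multigraph with vertex set $V$. Orient each edge $e$, from $e^-$ to $e^+$ say, and give it a voltage $\alpha(e)\in\Z_\ell$. Now let $X_n$ be the multigraph on $V\times\Z/\ell^n\Z$ with one edge joining $(e^-,\sigma)$ to $(e^+,\sigma+\alpha(e))$ for each $e$ and $\sigma$. Assume that every $X_n$ is connected, and let $\kappa_n$ be its number of spanning trees.

We work in the ring of finite sums $\sum\gamma_ax^a$, with $\gamma_a\in\Z$ and $a\in\Z_\ell$, where $x^ax^{a'}=x^{a+a'}$. Such a sum can be evaluated at any $\zeta$ with $\zeta^{\ell^n}=1$ by reading the exponents modulo $\ell^n$. Let $D$ be the diagonal matrix of valencies of $X$, with loops counted twice, and let $E_{v,v'}$ be the matrix units. Put
$$M(x)=D-\sum_e\big(x^{\alpha(e)}E_{e^-,e^+}+x^{-\alpha(e)}E_{e^+,e^-}\big),\qquad F(x)=\det M(x)=\sum_{a\in A}\gamma_ax^a,$$
where $A\subseteq\Z_\ell$ is finite and the $\gamma_a$ are nonzero. The following is the growth formula of \cite{Gonet} and \cite[Theorem 6.1]{MV3}, with an explicit range.

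\begin{theorem}\label{arbitrary}
Choose $s\ge1$ such that the elements of $A$ are distinct modulo $\ell^s$. Then there are integers $\mu,\lambda\ge0$ and $\nu$ such that (\ref{growth}) holds for all $n\ge s$.
\end{theorem}
\begin{proof}
The space of functions on $V\times\Z/\ell^n\Z$ is the direct sum, over $\zeta^{\ell^n}=1$, of the spaces of functions $(v,\sigma)\mapsto f(v)\zeta^\sigma$. The Laplacian of $X_n$ acts on the summand for $\zeta$ by the matrix $M(\zeta)$, and $M(1)$ is the Laplacian of $X$. Thus $F(1)=0$, and Theorem \ref{kirchhoff}, applied to $X_n$ and to $X$, gives
\begin{equation}\label{product2}
\ell^n\kappa_n=\kappa_0\prod_{\zeta^{\ell^n}=1,\ \zeta\neq1}F(\zeta).
\end{equation}
In particular $F\neq0$. Let $\mu=\min_a\ord(\gamma_a)$, and let $g_n\in\Z[x]$ be obtained from $\ell^{-\mu}F$ by replacing each exponent with its least nonnegative residue modulo $\ell^n$.

By the choice of $s$, the polynomial $g_s$ is nonzero modulo $\ell$. Its degree is less than $\ell^s$ and $g_s(1)=0$, so its order of vanishing $d$ at $1$ modulo $\ell$ satisfies $1\le d<\ell^s$. Let $n>s$. Then $g_n-g_s$ is divisible by $x^{\ell^s}-1$, which is $(x-1)^{\ell^s}$ modulo $\ell$. Hence $g_n$ modulo $\ell$ also vanishes at $1$ to order exactly $d$, and $d<\ell^s\le m=\ell^n-\ell^{n-1}$. By (\ref{product2}) we have $\ell\kappa_n/\kappa_{n-1}=\ell^{\mu m}N_n(g_n)$, so Lemma \ref{key} yields
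$$\ord(\kappa_n)-\ord(\kappa_{n-1})=\mu(\ell^n-\ell^{n-1})+d-1.$$
This proves the theorem, with $\lambda=d-1$.
\end{proof}

\subsection{Examples}\label{examples}
All the computations below can be done by hand.
\begin{enumerate}
\item Let $\ell=5$ and $(a_1,a_2)=(1,2)$. Then $Q(T)=5T-T^2$, so $\mu=0$, $\lambda=3$ and $g=-(x-1)^2-5x$. For $n=1$ we have $u=x-x^2+x^3$, and (\ref{identity}) becomes
$$(x-x^2+x^3)\,g+x\,\Phi=-x^2(x-1)^2.$$
Corollary \ref{small} gives $\operatorname{ord}_5(\kappa_n)=3n$ for all $n\ge0$. As a check, $X_1$ is the complete graph on five vertices, which has $5^3$ spanning trees.

\item Let $\ell=2$ and $(a_1,a_2)=(3,5)$, as in \cite{Val}. Then
$$Q(T)=34T-56T^2+36T^3-10T^4+T^5,$$
so $\mu=0$, $\lambda=9$ and $n_0=4$. The multigraph $X_3$ is an $8$-cycle with doubled edges, so $\kappa_3=8\cdot2^7=2^{10}$. If $\zeta$ has order $16$, then $\zeta^5=-\zeta^{-3}$ and $Q(\varepsilon(\zeta))=4$. Hence $2\kappa_4=4^8\kappa_3$ and $\kappa_4=2^{25}$. We conclude that $\operatorname{ord}_2(\kappa_n)=9n-11$ for $n\ge4$. This fails for $n=3$, so the value of $n_0$ in Theorem \ref{main} cannot be lowered in general.

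\item Let $\ell=2$, and give the two loops of a bouquet the voltages $1/3$ and $3/5$, as in \cite{MV2}. The exponents $0,\pm1/3,\pm3/5$ of $F$ are $0,3,5,7,1$ modulo $8$, so Theorem \ref{arbitrary} applies with $s=3$. We have $\mu=0$ and
$$g_3=4-x-x^3-x^5-x^7\equiv x(x-1)^6\pmod2,$$
so $\lambda=5$. Since $X_3$ is the complete bipartite graph $K_{4,4}$, we have $\kappa_3=2^{12}$. Therefore $\operatorname{ord}_2(\kappa_n)=5n-3$ for $n\ge3$, in agreement with \cite{MV2}.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Fulton} W.~Fulton, \emph{Algebraic curves}, W.~A.~Benjamin, 1969.

\bibitem{Gonet} S.~R.~Gonet, \emph{Iwasawa theory of Jacobians of graphs}, Algebr. Comb. \textbf{5} (2022); arXiv:2106.11221.

\bibitem{Iwasawa} K.~Iwasawa, \emph{On $\Gamma$-extensions of algebraic number fields}, Bull. Amer. Math. Soc. \textbf{65} (1959), 183--226.

\bibitem{Kat1} T.~Kataoka, \emph{Fitting ideals of Jacobian groups of graphs}, arXiv:2303.00447.

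\bibitem{Kat2} T.~Kataoka, \emph{An Iwasawa-type asymptotic formula for multiple $\Z_p$-coverings of graphs}, arXiv:2606.03579.

\bibitem{Kim} C.~H.~Kimberling, \emph{Some elementary number theoretic implications of the symmetric functions theorem}, Rocky Mountain J. Math. \textbf{5} (1975), no.~2.

\bibitem{MV2} K.~McGown and D.~Valli\`eres, \emph{On abelian $\ell$-towers of multigraphs II}, Ann. Math. Qu\'e. \textbf{47} (2023), 461--473; arXiv:2105.08661.

\bibitem{MV3} K.~McGown and D.~Valli\`eres, \emph{On abelian $\ell$-towers of multigraphs III}, Ann. Math. Qu\'e. \textbf{48} (2024); arXiv:2107.07639.

\bibitem{MM} A.~D.~Mednykh and I.~A.~Mednykh, \emph{The number of spanning trees in circulant graphs, its arithmetic properties and asymptotic}, Discrete Math. \textbf{342} (2019); arXiv:1711.00175.

\bibitem{PV} R.~Pengo and D.~Valli\`eres, \emph{Spanning trees in $\Z$-covers of a finite graph and Mahler measures}, arXiv:2310.15619.

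\bibitem{Stanley} R.~P.~Stanley, \emph{Algebraic combinatorics: walks, trees, tableaux, and more}, Springer, 2013.

\bibitem{Val} D.~Valli\`eres, \emph{On abelian $\ell$-towers of multigraphs}, Ann. Math. Qu\'e. \textbf{45} (2021), 433--452.

\bibitem{Wash} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.
\end{thebibliography}

\end{document}
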